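\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ov}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathrm{F}}\newcommand{\G}{\mathrm{G}}

\begin{document}

\title[The non-characteristic $2$ case]{The local structure theorem: a short proof in the non-characteristic $2$ case}
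\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Local Structure Theorem for finite groups with a large $p$-subgroup has one outcome which carries no structural information. Parker and Stroth proved that this outcome does not occur when $p=2$. We give a much shorter proof of their theorem, under the same hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $X$ has \emph{characteristic $2$} if $C_X(O_2(X))\le O_2(X)$. The classification of the finite simple groups splits according to whether all $2$-local subgroups have this property, and both halves are being revised. One revision is Aschbacher's, through fusion systems (see \cite{AO}). The other is the programme of Meierfrankenfeld, Stellmacher and Stroth. If the two are to meet, the second must allow some $2$-local subgroups which are not of characteristic $2$. The Local Structure Theorem does allow them, at the price of the uninformative outcome \cite[Theorem A (10-1)]{MSS}. Parker and Stroth \cite{PS} removed this outcome for the prime $2$, and our purpose is to simplify their proof.

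We recall the terminology. A finite group $G$ is a \emph{$\mathcal K_2$-group} if the simple sections of its $2$-local subgroups are known simple groups. Let $S\in\Syl_2(G)$. A subgroup $Q\le S$ is \emph{large} if
\begin{itemize}
\item $C_G(Q)\le Q=O_2(N_G(Q))$; and
\item $N_G(A)\le N_G(Q)$ whenever $1\ne A\le Z(Q)$.
\end{itemize}
Write $\mathcal L_G(S)$ for the set of subgroups $L\ge S$ with $O_2(L)\neq1$ and $C_G(O_2(L))\le O_2(L)$. For such $L$, let $Y_L$ be the largest elementary abelian normal $2$-subgroup of $L$ with $O_2(L/C_L(Y_L))=1$, and put $L^\dagger=LC_G(Y_L)$. The set $\mathfrak M_G(S)$ consists of those $M\in\mathcal L_G(S)$ for which
\begin{itemize}
\item $Y_M=Y_{M^\dagger}$, and $M^\dagger$ contains every member of $\mathcal L_G(S)$ that contains $M$; and
\item $C_M(Y_M)/O_2(M)\le\Phi(M/O_2(M))$.
\end{itemize}
Given $M\in\mathfrak M_G(S)$ and $T\in\Syl_2(C_G(Y_M))$, one calls $Y_M$
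\begin{itemize}
\item \emph{tall} if $Y_M\not\le O_2(H)\ne1$ for some $H$ with $T\le H\le G$;
\item \emph{characteristic $2$-tall} if such an $H$ can be chosen of characteristic $2$;
\item \emph{asymmetric} if any two $G$-conjugates of $Y_M$ which normalize each other commute.
\end{itemize}

\begin{theorem*}[Parker and Stroth]
Suppose that $G$ is a finite $\mathcal K_2$-group, and that $S\in\Syl_2(G)$ contains a large subgroup $Q$ and lies in more than one maximal $2$-local subgroup of $G$. If $M\in\mathfrak M_G(S)$ and $Y_M$ is tall and asymmetric, then $Y_M$ is characteristic $2$-tall.
\end{theorem*}

As in \cite{PS}, we find in a counterexample an element $y\in Y_M^\#$ whose centralizer has a component $K$, and then eliminate the candidates for $K/Z(K)$. The savings come from four places.

First, the involutions of $Y_M$ which are centralized by an $M$-conjugate of $Q$ take at least three values under any homomorphism that kills none of them (Lemma~\ref{three}). This gives $O(C_G(y))=1$ at once, so no signalizer functor is needed. Second, a transvection argument yields one criterion (Lemma~\ref{one}) which handles together the sporadic and small groups that are treated separately in \cite{PS}. Third, most groups of Lie type in characteristic $2$ are removed uniformly by the local $C(G,T)$-theorem. This classical pushing up theorem is the one general tool used here and not in \cite{PS}. Finally, $\PSL_3(q)$ and $\Sp_4(q)$ fall to a parity argument inside $O_2(M)$. We work with a single component, and never need the structure of the exceptional covering groups.

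Several ideas are taken from earlier work. The facts in Lemma~\ref{basic} come from \cite[Lemmas 2.2 and 2.6, Theorem F]{MSS} and \cite[Section 4]{PS}. Lemma~\ref{three} sharpens \cite[Lemma 5.25]{PS}, and Lemma~\ref{norm} combines the ideas of \cite[Lemmas 5.5, 5.20 and 5.22]{PS}. The overgroups used in Proposition~\ref{alt} and Lemma~\ref{central}, and the commutator calculations for $\F_4(q)$ and ${}^2\F_4(q)$, are adapted from \cite[Sections 9 and 10]{PS}. The final contradiction also appears in \cite[Section 11]{PS}, where it is reached differently. No result of \cite{MSS} or \cite{PS} is assumed.

\section{Preliminary group theoretical results}

All groups are finite. We use the following standard facts (see \cite{Asch,KS}), often without reference.

\begin{lemma}\label{std}
Let $R$ be a $2$-subgroup of a group $H$.
\begin{enumerate}
\item If $H$ has characteristic $2$, then so do $N_H(R)$, $C_H(R)$ and all subnormal subgroups of $H$.
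\item If $C_H(x)$ has characteristic $2$ for some $x\in Z(R)$, then so does $N_H(R)$.
\item $H$ has characteristic $2$ if and only if $O^2(H)$ does. If $R\le Z(H)$, the same holds with $H/R$ in place of $O^2(H)$.
\item If $J=O^2(J)\le N_H(R)$, then $[R,J]=[R,J,J]$. If also $J$ is subnormal in $JR$, then $J=O^2(JR)$ and $[R,J]\le O_2(J)$.
\end{enumerate}
\end{lemma}

We quote two general theorems. The first is a special case of $L_{2'}$-balance \cite[Theorems 5.17 and 5.24]{GLS2}.

\begin{theorem}\label{balance}
Suppose that $O(H)=1$ and that the involution $y\in H$ normalizes every component of $H$. Then each component of $C_H(y)$ lies in a component of $H$.
\end{theorem}

By a \emph{block} of $H$ we mean a subnormal subgroup $J=O^2(J)$ such that
\begin{itemize}
\item $J/O_2(J)$ is $\SL_2(2^n)$ with $n\ge2$, or $\Alt(m)$ with $m\ge3$ odd; and
\item $J$ has exactly one non-central chief factor in $O_2(J)$, and this is the natural module, of order $2^{2n}$ or $2^{m-1}$ respectively.
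\end{itemize}
The second theorem is Aschbacher's local $C(G,T)$-theorem \cite{AschCGT}. A proof which is independent of the classification is given in \cite{BHS}.

\begin{theorem}\label{cgt}
Let $H$ have characteristic $2$ and $T\in\Syl_2(H)$. Then $H$ is generated by its blocks and the normalizers of the non-trivial characteristic subgroups of $T$.
\end{theorem}

\section{Properties of $\mathcal K$-groups}\label{Kgroups}

In this section $X$ is a known non-abelian simple group, regarded as a subgroup of $\Aut(X)$, and $U\in\Syl_2(X)$. We note that if $U$ is abelian, then $C_X(U)=U$, as one sees from the list in \cite{Walter}. Put
$$\mathcal E=\{\Alt(8),\Alt(9),\M_{12},\M_{22},\M_{23},\M_{24},\mathrm{He},\mathrm{Ru},{}^2\F_4(2)'\}.$$

\begin{lemma}\label{Kgeneric}
Suppose that $X\notin\mathcal E$ is sporadic, or of Lie type in odd characteristic other than $\PSL_2(q)$ and ${}^2\G_2(3)'$. Let $z\in\Aut(X)$ be an involution centralizing $U$ such that $L=C_X(z)$ has characteristic $2$. Then $L$ has a subnormal subgroup $J=O^2(J)$ with $|O_2(J)'|=2$ which centralizes every abelian normal subgroup of $L$.
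\end{lemma}

\begin{proof}
In odd characteristic, \cite[Table 4.5.1 and Proposition 4.9.1]{GLS3} show that $X$ is one of $\PSL_3(3)$, $\PSU_3(3)$, $\PSL_4(3)$, $\PSU_4(3)$, $\mathrm{PSp}_4(3)$, $\Omega_7(3)$, $\mathrm P\Omega_8^+(3)$ and $\G_2(3)$, and that $L$ has a subnormal subgroup $J\cong\SL_2(3)$. Such a subgroup also exists for $\M_{11}$. An abelian normal subgroup $W$ of $L$ satisfies $[W,J]\le W\cap J\le Z(J)$, so $[W,J]=1$.

For the other sporadic groups we use \cite[Tables 5.3]{GLS3}. There is no such $z$ for $\mathrm J_1$, $\mathrm{Co}_3$, $\mathrm{McL}$, $\mathrm{Ly}$ or $\mathrm{O'N}$. This leaves $\mathrm J_2$, $\mathrm J_3$, $\mathrm J_4$, $\mathrm{HS}$, $\mathrm{Suz}$, $\mathrm{Co}_1$, $\mathrm{Co}_2$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$, $\F_5$, $\F_3$, $\F_2$ and $\F_1$. In each of them $|O_2(L)'|=2$, and $J=L^\infty$ centralizes $Z(O_2(L))$ and is irreducible on $O_2(L)/Z(O_2(L))$. This $J$ is as required.
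\end{proof}

\begin{lemma}\label{Kexc}
Suppose that $X\in\mathcal E$. A unique involution $z\in\Aut(X)$ centralizes $U$. Put $L=C_X(z)$ and $J=O^2(L)$. There is a subgroup $P$ of characteristic $2$ with $L\le P\le X$, normalized by $N_{\Aut(X)}(U)$, with the following property. If $W>\langle z\rangle$ is an elementary abelian $P$-invariant subgroup of $N_{\Aut(X)}(P)$, then
\begin{enumerate}
\item $C_W(J)=\langle z\rangle$, and $J$ has exactly one non-central chief factor on $W$;
\item the derived subgroup of $C_{\Aut(X)}([W,J])$ has order at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizers are described in \cite[Tables 5.3]{GLS3} and \cite{Atlas}, and for the last two groups in \cite{ParT,ParR}. Always $|\Out(X)|\le2$. Take $P=L$ unless $X=\M_{22}$.

For $\Alt(8)$, $\Alt(9)$ and $\M_{12}$ put $k=2$, and for $\M_{24}$ and $\mathrm{He}$ put $k=3$. Then $L$ has shape $2^{1+2k}_+.\SL_k(2)$, $C_{\Aut(X)}(J)=\langle z\rangle$, and $J$ has two chief factors of order $2^k$ on $O_2(L)/\langle z\rangle$. So $[W,J]$ has order $2^{k+1}$ and is self-centralizing in $X$. Its centralizer in $\Aut(X)$ is therefore abelian.

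For $\M_{23}$ we have $L\cong2^4{:}\SL_3(2)$, and $W=[W,J]=O_2(L)$ is self-centralizing with chief factors of orders $2$ and $8$.

For $\M_{22}$ take $P\cong 2^4{:}\Alt(6)$. Its normalizer $2^4{:}\Sp_4(2)$ in $\Aut(X)$ contains $C_{\Aut(X)}(z)$. Thus $W=O_2(P)$, with $J$-chief factors of orders $2$, $4$, $2$. Here $[W,J]=z^\perp$, and its centralizer is $W$ extended by a transvection.

For $\mathrm{Ru}$ and ${}^2\F_4(2)'$ all involutions of $\Aut(X)$ lie in $X$. The group $W_0=\Omega_1(Z_2(O_2(L)))$ is elementary abelian of order $32$, $Z(O_2(L))=\langle z\rangle$, and $J$ is irreducible on $W_0/\langle z\rangle$. So $W\ge W_0$. As $C_{\Aut(X)}(W_0)$ is $\mathrm Q_8\times2^4$ or $4\times 2^4$, we get $W=W_0=[W,J]$.
\end{proof}

For the next three lemmas, $X$ is of Lie type in characteristic $2$ and is not $\Alt(6)$, $\Alt(8)$, $\G_2(2)'$ or ${}^2\F_4(q)'$. We put $B=N_X(U)$, and parabolic subgroups are understood to contain $B$. The group $Z(U)$ is a single root subgroup, except in $\Sp_{2n}(q)$, $n\ge2$, and $\F_4(q)$, where it is the product of a long root subgroup $R_1$ and a short root subgroup $R_2$. We call these the \emph{central root subgroups} and denote their order by $q$. In rank one the central root subgroup is $Z(U)=\Omega_1(U)$.

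\begin{lemma}\label{KLie}
The following hold.
\begin{enumerate}
\item Let $X$ be $\PSL_n(q)$, $n\ge3$, or $\Sp_4(q)$. Let $P_1$, $P_2$ be the maximal parabolic subgroups for the two end nodes, and $E_i=O_2(P_i)$. Then $E_1\cap E_2=Z(U)$, and every elementary abelian normal subgroup of $P_1\cap P_2$ lies in $E_1$ or $E_2$.
\item Let $X$ be $\Sp_{2n}(q)$, $n\ge3$, or $\F_4(q)$. Put $P_i=N_X(R_i)$, $U_i=O_2(P_i)$ and $E_i=Z(U_i)$. Then $E_1\cap E_2=Z(U)$, $U_i'\le R_i$, and $U_i/E_i$ is trivial or a chief factor of $P_i$. Also $E_1/R_1$ is a non-trivial irreducible module for $O^2(C_X(R_1))$. In $\F_4(q)$ we have $C_U(U_i/E_i)=U_i$.
\item In all other cases $P=N_X(Z(U))$ satisfies $Z(O_2(P))=Z(U)$, and $O_2(P)/Z(U)$ is trivial or a chief factor of $P$.
\item Let $t\in N_{\Aut(X)}(U)$. If $X\not\cong\PSL_2(q)$ and $t$ centralizes $U/Z(U)$, then $t\in U$. If $X\cong\PSL_2(q)$ and $t$ is a $2$-element centralizing $B/U$ or $U$, then $t\in U$.
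\item If $q\ge4$, then the central root subgroups are the minimal normal subgroups of $B$, and $B$ centralizes none of them. If there are two of them, then $X$ has trivial Schur multiplier.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Sections 2.5, 2.6, 3.2, 3.3 and 6.1]{GLS3} and \cite[Appendix D]{PPSS}. In (i), all involutions of $U$ lie in $E_1\cup E_2$ if the rank is two. In larger rank, $E_1/Z(U)$ and $E_2/Z(U)$ are non-isomorphic irreducible modules and $E_1E_2$ is non-abelian. For (iv), the diagonal, field and graph automorphisms act faithfully on the top factor of the height filtration of $U$, and this is a quotient of $U/Z(U)$ unless $X\cong\PSL_2(q)$.
\end{proof}

\begin{lemma}\label{Krank2}
Let $X$ be $\PSL_3(q)$ or $\Sp_4(q)$ with $q\ge4$.
\begin{enumerate}
\item $U=E_1E_2$, and $E_1$, $E_2$ are the only maximal elementary abelian subgroups of $U$.
\item $E_i=\langle Z(U)^{P_i}\rangle$, and $E_i/Z(U)$ is a non-central chief factor of $B$ of order $q$.
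\item $C_{E_i}(u)=Z(U)$ for $u\in U\setminus E_i$. Hence $|U:C_U(u)|\ge q$ for $u\in U\setminus Z(U)$, and $C_U(e)=E_i$ for $e\in E_i\setminus Z(U)$.
\item If a $2$-element of $N_{\Aut(X)}(U)\setminus U$ centralizes a central root subgroup, then $X\cong\PSL_3(q)$ and the element interchanges $E_1$ and $E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
This follows from the commutator relations and \cite[Theorem 2.5.1]{GLS3}; see also \cite[Appendix D]{PPSS}.
\end{proof}

\begin{lemma}\label{Kblock}
Suppose that $q\ge4$ and $X\not\cong\PSL_2(4)$. If a proper parabolic subgroup $P$ has a block $J$ with $[Z(U),J]\ne1$, then $P\ne B$ and $X$ is $\PSL_3(q)$ or $\Sp_4(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{std}(iv), $J$ has just one non-central chief factor on $O_2(H)$ whenever $J\le H\le P$.

Suppose that $J$ is soluble, so that this factor has order $4$. As $B$ is the only soluble parabolic subgroup, it contains the soluble radical of $P$, and so $J\le B$. Then $J$ centralizes $U/Z(U)$, and Lemma~\ref{KLie}(iv) gives $X\cong\PSL_2(q)$. But now $C_U(J)=1$, so $q=4$, which is excluded.

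Hence $P\ne B$, and $J$ covers a component of $P/O_2(P)$. As $q\ge4$, this component has rank one. So we may take $P=P_\alpha$ to be the minimal parabolic subgroup for a node $\alpha$. If $X$ has rank at least three, choose $\beta$ adjacent to $\alpha$ and put $H=\langle P_\alpha,P_\beta\rangle$. Then $J$ is non-trivial on both $O_2(H)$ and $O_2(P)/O_2(H)$, a contradiction. If $X$ is $\G_2(q)$, ${}^3\mathrm D_4(q)$ or $\PSU_5(q)$, then $J$ is non-trivial on both $Z(O_2(P))$ and $O_2(P)/Z(O_2(P))$. If $X\cong\PSU_4(q)$, then $O_2(P)$ is the orthogonal module for $\SL_2(q^2)\cong\Omega_4^-(q)$, not the natural one. Only $\PSL_3(q)$ and $\Sp_4(q)$ remain.
\end{proof}

\begin{lemma}\label{KRee}
Let $X={}^2\F_4(q)$ with $q\ge8$, $R=Z(U)$, $L=C_X(R)$ and $W=Z_2(O_2(L))$.
\begin{enumerate}
\item $X$ has trivial Schur multiplier and $|\Out(X)|$ is odd.
\item $L$ is perfect, $C_X(L)=R$, and $L=C_X(z)$ for all $z\in R^\#$.
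\item $W=\Omega_1(C_X(W))$, $[W,O_2(L)]=R$, and both $W/R$ and $O_2(L)/C_X(W)$ are non-central chief factors of $L$.
\item An elementary abelian normal subgroup of $L$ lies in $R$ or equals $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)--(iii) see \cite[Theorems 2.5.12 and 6.1.4, Example 3.2.5]{GLS3} and \cite[12.9]{DS}. A normal $2$-subgroup not contained in $R=Z(O_2(L))$ meets $W\setminus R$, so (iv) follows from (iii).
\end{proof}

\section{Elementary properties of the configuration}

The rest of the paper derives a contradiction from the following assumption.

\begin{hypothesis}\label{hyp}
The groups $G$, $S$, $Q$ and $M$ are as in the Theorem, and $Y_M$ is tall and asymmetric but not characteristic $2$-tall.
\end{hypothesis}

Put $Y=Y_M$, $T=O_2(M)$ and $M^\circ=\langle Q^M\rangle$. Call an involution $u\in G$ \emph{singular} if it is centralized by an $M$-conjugate of $Q$, and let $Q_u$ denote any such conjugate. As $Q$ is large, $u\in Z(Q_u)$ and $Q_u\trianglelefteq C_G(u)$, so $C_G(u)$ has characteristic $2$. Every non-trivial $2$-group normalized by an $M$-conjugate of $Q$ contains a singular involution. The involutions of $Z(S)$ are singular, so by Lemma~\ref{std}(ii), $N_G(R)$ has characteristic $2$ whenever $1\ne R\trianglelefteq S$.

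\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $T=C_S(Y)\in\Syl_2(C_G(Y))$, and $Y=\Omega_1(Z(T))=\Omega_1(C_G(T))$.
\item If $1\ne R\le T$ and $R\trianglelefteq M$, then $N_G(R)\le M^\dagger\le N_G(Y)$.
\item Every $2$-subgroup of $G$ containing $T$ normalizes $T$ and $Y$.
\item If $H\le G$ has characteristic $2$ and is normalized by $T$, then $\langle Y^H\rangle$ is elementary abelian.
\item There is an elementary abelian subgroup $V\trianglelefteq S$ with $Y<V\le T$. In particular, $[V,T]\ne1$.
\item For some $y\in Y^\#$, $C_G(y)$ is not of characteristic $2$. In particular, $Q\not\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The normal subgroup $C_M(Y)/T$ of $M/T$ is nilpotent, so it has odd order. Thus $T=C_S(Y)$, and this is Sylow in $C_G(Y)$ because $S\le N_G(Y)$. Let $Y^*=\Omega_1(Z(T))\ge Y$. Then $C_M(Y)/C_M(Y^*)$ has odd order, so $O_2(M/C_M(Y^*))=1$ and $Y^*=Y$. Finally $C_G(T)\le T$ as $M\in\mathcal L_G(S)$.

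(ii) We have $M\le N_G(R)\in\mathcal L_G(S)$.

(iii) Join two conjugates of $T$ by an edge if they normalize each other, and let $\Gamma$ be the connected component of $T$. For $T_i\in\Gamma$ put $Y_i=\Omega_1(Z(T_i))$. We show by induction on the distance that $Y_1\le T_2$ for all $T_1,T_2\in\Gamma$. If $T_1\ne T_2$, then by induction $Y_1$ lies in a neighbour of $T_2$, and so normalizes $T_2$ and $Y_2$. Likewise $Y_2$ normalizes $Y_1$. By asymmetry $Y_1T_2$ is a $2$-subgroup of $C_G(Y_2)$, and (i) gives $Y_1\le T_2$. So the intersection of the members of $\Gamma$ is non-trivial. It is normal in $M$, and therefore the stabilizer of $\Gamma$ normalizes $Y$ by (ii).

Let $R\ge T$ be a $2$-group and $g\in N_R(N_R(T))$. Then $T$ and $T^g$ normalize each other, so $g$ stabilizes $\Gamma$ and normalizes $C_R(Y)=T$. Hence $N_R(T)=R$.

(iv) As $HT$ has characteristic $2$, Hypothesis~\ref{hyp} gives $Y\le O_2(HT)$. By (iii), $Y$ and its $H$-conjugates are normal in $O_2(HT)$. They commute by asymmetry.

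(v) Some maximal $2$-local subgroup $L\ge S$ does not normalize $Y$. By (iv) and (i), $V=\langle Y^L\rangle$ is as required.

(vi) Choose $H\ge T$ with $Y\not\le R=O_2(H)\ne1$, and an involution $y\in R\cap Z(RT)$. Then $y\in Y$ by (i). By (iv), $N_G(R)$ is not of characteristic $2$, and so neither is $C_G(y)$. Thus $Q$ does not centralize $y$.
\end{proof}

\begin{lemma}\label{three}
Let $X\ne1$ be a $2$-subgroup of $G$ normalized by $M^\circ$.
\begin{enumerate}
\item $C_Q(X)\le T$.
\item A homomorphism $\phi$ defined on $X$ with no singular involution in its kernel takes at least three values on the singular involutions of $Z(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $X\cap Z(Q)\ne1$, $C_G(X)$ normalizes $Q$. Hence $C_Q(X)\trianglelefteq C_{M^\circ}(X)\trianglelefteq M^\circ\trianglelefteq M$, which gives (i).

Let $X_0$ be a minimal non-trivial $M^\circ$-invariant subgroup of $Z(X)$, and let $z\in C_{X_0}(Q)^\#$. Since $Q\not\le T$, part (i) shows that $M^\circ$ does not centralize $X_0$. So $X_0$ is generated by the products of pairs of $M^\circ$-conjugates of $z$. If $\phi$ took only the values $a$ and $b$, possibly equal, on these conjugates, then $a\in\phi(X_0)=\langle ab\rangle$. This forces $a=1$ or $b=1$, a contradiction.
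\end{proof}

\begin{lemma}\label{transv}
Suppose that $y,z\in Y^\#$, that $Q$ centralizes $z$, and that $y$ is not singular. Then $[Y,Q]\not\le\langle y,z\rangle$.
\end{lemma}

\begin{proof}
Assume that $[Y,Q]\le F=\langle y,z\rangle$. Then $y^Q=\{y,yz\}$, so $[Y,Q]$ is $\langle z\rangle$ or $F$.

Suppose that $[Y,Q]=\langle z\rangle$, and put $Y_0=\langle z^M\rangle$. If $v\in Y^\#$ is non-singular and $m\in M$, then $v$ is $Q^m$-conjugate to $vz^m$. Hence $yY_0\subseteq y^M$. On the other hand, $Q/C_Q(Y)$ is a subspace of $\Hom(Y,\langle z\rangle)$, and it restricts injectively to $Y_0$ by Lemma~\ref{three}(i). Therefore
$$|Y:C_Y(Q)|=|Q/C_Q(Y)|=|Y_0:C_{Y_0}(Q)|,$$
and $Y=Y_0C_Y(Q)$. So $Q$ centralizes an element of $yY_0$, a contradiction.

Thus $[Y,Q]=F$, and $Y_1=\{v\in Y\mid [v,Q]\le\langle z\rangle\}$ is a proper subgroup of $Y$. Let $v\in Y\setminus Y_1$. If $v^Q$ had only two elements, their product would lie in $C_F(Q)=\langle z\rangle$. So $v^Q=vF$. Since $Q$ does not centralize $F$, it does not act on $vF$ by translations alone, and so some $x\in Q$ induces a $4$-cycle on $vF$. Then $t=x^2$ centralizes $Y_1$, and $[Y,t]=[Y,x,x]=\langle z\rangle$. That is, $t$ induces a transvection with centre $z$.

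As $O_2(M/C_M(Y))=1$, the Baer--Suzuki Theorem provides $m\in M$ such that $\langle t,t^m\rangle$ does not induce a $2$-group on $Y$. Then $t$ moves $z^m$ and $t^m$ moves $z$. In particular $z^m\notin Y_1$, so all elements of $z^mF$ are singular. Hence $y$ and $yz$ are the only non-singular involutions in $F\langle z^m\rangle$. But $t^m$ normalizes this group, and so fixes their product $z$, a contradiction.
\end{proof}

\section{The components of $C_G(y)$}

\begin{lemma}\label{comp}
Let $y\in Y^\#$. Then $O(C_G(y))=1$, and every component $K$ of $C_G(y)$ has the following properties.
\begin{enumerate}
\item If $u\in C_G(y)$ is singular, then $C_K(u)$ has characteristic $2$. In particular, $u$ does not centralize $K$.
\item If $P\le K$ has characteristic $2$ and is normalized by $N_T(K)$, then $\langle P^T\rangle T$ has characteristic $2$ and $\langle Y^P\rangle$ is elementary abelian.
\item $Y$ normalizes $K$.
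\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in C_G(y)$ is singular, then $C_G(\langle y,u\rangle)$ has characteristic $2$. This gives (i), and shows that $u$ inverts $O(C_G(y))$. So all singular involutions of $Y$ induce the same automorphism of $O(C_G(y))$, and Lemma~\ref{three}(ii) forces $O(C_G(y))=1$. In particular $Z(K)$ is a $2$-group.

In (ii), $\langle P^T\rangle$ is a central product of conjugates of $P$, so it has characteristic $2$. Now apply Lemma~\ref{basic}(iv).

For (iii), suppose that $t\in Y$ and $K^t\ne K$. Let $R$ be the intersection of $K$ with a Sylow $2$-subgroup of $C_G(y)$ containing $T$. For $s\in R$ we have $s^{-1}s^t\in Y$ by Lemma~\ref{basic}(iii), whence $s^2\in K\cap K^t\le Z(K)$. So $R/Z(K)$ is abelian, and thus self-centralizing in $K/Z(K)$. Therefore (ii) applies to $P=N_K(R)$. By Burnside's transfer theorem $P$ contains an element $h\ne1$ of odd order. Then $h^{-1}h^t\ne1$ has odd order and lies in $\langle Y^P\rangle$, a contradiction.
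\end{proof}

By Lemmas~\ref{basic}(vi) and \ref{comp}, the centralizer of some element of $Y^\#$ has a component. From now on we fix $y\in Y^\#$ and a component $K$ of $C_G(y)$ with $|K|$ as large as possible. By Lemma~\ref{basic}(iii) we may conjugate in $N_G(T)$ to arrange that $C_S(y)\in\Syl_2(C_G(y))$. We also fix an involution $z\in Z(S)$. It is singular and lies in $Y$.

Bars denote images under the natural map $N_G(K)\to\Aut(K/Z(K))$, whose kernel is $C_G(K)$. Put
$$A=C_Y(K),\qquad S_K=S\cap K\in\Syl_2(K),\qquad U=\ov{S_K}.$$
The simple group $\ov K$ is known, and we use for it the notation of Section~\ref{Kgroups}.

If $J=O^2(J)\le K$ and $\ov g$ centralizes $\ov J$, then $g$ centralizes $J$, because $j\mapsto[j,g]$ is a homomorphism into the $2$-group $Z(K)$. Consequently, for a singular involution $u\in YK$, the group $O^2(C_K(u))$ maps onto $O^2(C_{\ov K}(\ov u))$, and $C_{\ov K}(\ov u)$ has characteristic $2$. Given $\ov J=O^2(\ov J)\le\ov K$, we write $J$ for $O^2$ of its preimage in $K$.

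\begin{lemma}\label{size}
The following hold.
\begin{enumerate}
\item At least three involutions of $\ov Y$ are images of singular involutions of $Y$.
\item If $Y\cap K\not\le Z(K)$, then $T$ normalizes $K$ and $[\Omega_1(\ov T),\ov T]$ is not cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{comp}(i), we may apply Lemma~\ref{three}(ii) to $Y\to\ov Y$. In (ii), $T$ normalizes $K$ because it centralizes $Y\cap K$. We then apply Lemma~\ref{three}(ii) to $[\Omega_1(T),T]$, which is non-trivial by Lemma~\ref{basic}(v).
\end{proof}

\begin{lemma}\label{norm}
Let $u\in Y$ be singular. Suppose that $J=O^2(J)\ne1$ is subnormal in $C_K(u)$ and centralizes $[y,Q_u]$. Then
\begin{enumerate}
\item $[Q_u,J]\le J$, and $J$ contains a singular involution;
\item $K=E(C_G(a))$ for all $a\in A^\#$;
\item if $J$ centralizes $Y$, then $|O_2(\ov J)'|\ne2$.
\end{enumerate}
\end{lemma}

\begin{proof}
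The group $J$ normalizes $Q_u$, and $[Q_u,J]\le C_{Q_u}(y)$ by the Three Subgroups Lemma. As $J$ is subnormal in $C_G(\langle y,u\rangle)$, Lemma~\ref{std}(iv) gives
$$[Q_u,J]=[Q_u,J,J]\le[C_{Q_u}(y),J]\le J.$$
Since $[Q_u,J]$ is a non-trivial normal subgroup of $Q_u$, (i) follows.

Let $a\in A^\#$. By Lemma~\ref{comp} and Theorem~\ref{balance}, $K$ lies in a component of $C_G(a)$, and it equals this component by the choice of $K$. Any other component would be centralized by the singular involution in (i), contrary to Lemma~\ref{comp}(i). This proves (ii).

If $J$ centralizes $Y$, then $J$ is subnormal in $C_K(Y)$, hence in $C_G(Y)$, and hence in $M^\dagger$. As $J$ normalizes every $M$-conjugate of $Q$, Lemma~\ref{std}(iv) shows that $M^\circ$ normalizes $J$. Now (iii) follows from Lemma~\ref{three}(ii) applied to $O_2(J)'$.
\end{proof}

\begin{lemma}\label{one}
Let $u\in Y$ be singular, $J=O^2(C_K(u))$ and $W=\langle Y^J\rangle$. Suppose that $C_{\ov Y}(\ov J)=\langle\ov u\rangle$ and that $J$ has at most one non-central chief factor on $\ov W$. Then $J$ normalizes $Y$.
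\end{lemma}

\begin{proof}
Since $J\le C_G(u)$, the group $W$ is elementary abelian and is normalized by $JQ_u$. By hypothesis $J$ centralizes $W/[W,Q_u]$ or $[W,Q_u]$. In the first case $W=Y[W,Q_u]$, and so $W=Y$, as $Q_u$ is a $2$-group normalizing $Y$.

In the second case $[Y,Q_u]\le C_Y(J)=A\langle u\rangle$, so $Q_u$ normalizes $A\langle u\rangle$. Also $J\ne1$ by Lemma~\ref{size}(i), so Lemma~\ref{norm} applies. As $A$ contains no singular involution, there is $x\in Q_u$ with $A^x\ne A$. If $1\ne a\in A\cap A^x$, then $K=E(C_G(a))=K^x$, and so $A=A^x$. Hence the hyperplanes $A$ and $A^x$ of $A\langle u\rangle$ meet trivially, and $A=\langle y\rangle$. Now $[Y,Q_u]\le\langle y,u\rangle$. After conjugation in $M$, this contradicts Lemma~\ref{transv}.
\end{proof}

\section{Sporadic groups and groups of Lie type in odd characteristic as components}

\begin{lemma}\label{exc}
We have $\ov K\notin\mathcal E$.
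\end{lemma}

\begin{proof}
Otherwise take $\ov P$ and $\ov J$ from Lemma~\ref{Kexc}, and put $W=\langle\ov Y^{\ov P}\rangle$. By Lemmas~\ref{comp}(ii) and \ref{size}(i), $W$ is elementary abelian and $\langle\ov z\rangle<\ov Y\le W$. So Lemmas~\ref{Kexc}(i) and \ref{one} show that $J$ normalizes $Y$. As $\ov J$ does not centralize $\ov Y$, we get $Y\cap K\not\le Z(K)$ and $[W,\ov J]\le\ov Y$. Thus $T$ normalizes $K$ and $\ov T$ centralizes $[W,\ov J]$. Lemma~\ref{Kexc}(ii) now gives $|\ov T'|\le2$, contrary to Lemma~\ref{size}(ii).
\end{proof}

\begin{proposition}\label{odd}
The group $\ov K$ is not sporadic. If it is of Lie type in odd characteristic, then it is $\PSL_2(q)$ with $q\le9$, or ${}^2\G_2(3)'$.
\end{proposition}

\begin{proof}
Suppose that $\ov K$ is as in Lemma~\ref{Kgeneric}. Put $L=C_{\ov K}(\ov z)$ and let $\ov J\le L$ be the subgroup provided there. Then $W=\langle\ov Y^L\rangle$ is elementary abelian by Lemma~\ref{comp}(ii), and $[W,\ov J]\le W\cap L$ is centralized by $\ov J$. So $J$ centralizes $Y$, contrary to Lemma~\ref{norm}(iii).

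By Lemma~\ref{exc} it remains to exclude $\PSL_2(q)$ with $q\ge11$ odd. Here the involutions outside $\PGL_2(q)$ are field automorphisms \cite[Proposition 4.9.1]{GLS3}, and their centralizers are not of characteristic $2$. As $\PGL_2(q)$ has dihedral Sylow $2$-subgroups, Lemma~\ref{size}(i) shows that $\ov Y\cap\PGL_2(q)$ is a fours-group, all of whose involutions are images of singular ones. It is normalized by $U$, so $|U|\le8$. One of its involutions lies in $\ov K$. The centralizer in $\ov K$ of this involution is dihedral of order $q\pm1\ge10$ and has characteristic $2$. So it is a $2$-group, and $|U|>8$, a contradiction.
\end{proof}

\section{Alternating groups as components}

\begin{proposition}\label{alt}
We have $\ov K\not\cong\Alt(n)$ for $n\ge6$.
\end{proposition}

\begin{proof}
Suppose that $n=6$. The Sylow $2$-subgroups of $\Aut(\ov K)$ have cyclic derived subgroup, so Lemma~\ref{size}(ii) gives $[Y,S_K]\le Y\cap K\le Z(K)$. Thus $\ov Y$ centralizes $U$. By Lemma~\ref{size}(i) we may write $\ov Y=\langle(1,2)(3,4),(5,6)\rangle$, where $(5,6)=\ov u$ for a singular $u\in Y$. Lemma~\ref{one} applies with $\ov J=\Alt(4)$. But this group does not normalize $\ov Y$.

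By Lemma~\ref{exc} we may now assume that $n=7$ or $n\ge10$. Put $k=\lfloor n/2\rfloor$ and $l=\lfloor n/4\rfloor$. Let $\tau=(4l+1,4l+2)$ if $n\ge4l+2$, and $\tau=1$ otherwise. With suitable numbering, $\ov{N_T(K)}$ lies in both
$$H_1=\Sym(2)\wr\Sym(k)\quad\text{and}\quad H_2=(\Sym(4)\wr\Sym(l))\times\langle\tau\rangle,$$
formed on consecutive pairs and quadruples. Apply Lemma~\ref{comp}(ii) to the preimages of $H_i\cap\ov K$. As $k\ne2,4$, this gives
$$\ov Y\le O_2(H_1)\cap O_2(H_2)=\langle t_1,\dots,t_l,\tau\rangle,$$
where $t_i=(4i-3,4i-2)(4i-1,4i)$.

At most two elements of this group act non-trivially on all $l$ quadruples. So by Lemma~\ref{size}(i) there is a singular $u\in Y$ such that $\ov u$ fixes some quadruple, say the $i$th, pointwise. Since $C_{\ov K}(\ov u)$ has characteristic $2$, $\ov u$ has no other fixed point. The alternating group $\ov J$ on this quadruple is therefore normal in $C_{\Sym(n)}(\ov u)$.

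Now $J$ normalizes $W=[y,Q_u]\le Y$. So $[\ov W,\ov J]$ is a normal subgroup of $\ov J$ inside $\ov Y\cap\ov J\le\langle t_i\rangle$, and hence is trivial. By Lemma~\ref{norm}(i), $J$ contains a singular involution. Its image is a double transposition, whose centralizer in $\ov K$ has a normal subgroup $\Alt(n-4)$. This centralizer is not of characteristic $2$, a contradiction.
\end{proof}

\section{Groups of Lie type in characteristic $2$ as components}

\begin{lemma}\label{ree}
We have $\ov K\not\cong{}^2\F_4(q)$ for $q\ge8$.
\end{lemma}

\begin{proof}
Otherwise $K$ is simple. Let $R$, $L=C_K(z)$ and $W$ be the subgroups of $K$ given by Lemma~\ref{KRee}. The group $[y,Q]\le Y$ is normalized by $L$. If its image is $\ov W$, then $Y\cap K\ge[y,Q,L]\ne1$ and $\Omega_1(\ov T)=\ov W\le Z(\ov T)$, contrary to Lemma~\ref{size}(ii). So $L$ centralizes $[y,Q]$ by Lemma~\ref{KRee}(iv). Lemma~\ref{norm} now gives $[Q,L]\le L$ and $K\trianglelefteq C_G(y)$.

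As $|\Out(K)|$ is odd, $C_S(y)=S_K\times C_{C_S(y)}(K)$. Taking centralizers of $Y$, we get $T=(T\cap K)\times C_T(K)$. The image of $C_T(L)$ lies in $Z(U)$, so the $Q$-invariant group $[C_T(L),T]$ centralizes $K$. It is therefore trivial. Thus $C_T(K)$ is abelian and $T'\le K$. The group $Y\cap T'$ is non-trivial and normal in $M$, and it lies in $W$ because $\langle Y^L\rangle$ is elementary abelian. By Lemma~\ref{three}(i), $C_Q(W)\le T$.

Since $Q\trianglelefteq QL$, it centralizes the chief factors $W/R$ and $O_2(L)/C_K(W)$. By the Three Subgroups Lemma it centralizes $[W,O_2(L)]=R$. Hence $Q/C_Q(W)$ embeds in the $L$-module $\Hom(W/R,R)$, which has no trivial composition factor. It follows that $Q=[Q,L]C_Q(W)\le LT\le C_G(y)$. But $y$ is not singular.
\end{proof}

The groups $\PSL_2(5)\cong\PSL_2(4)$, $\PSL_2(7)\cong\PSL_3(2)$ and ${}^2\G_2(3)'\cong\PSL_2(8)$ are of Lie type in characteristic $2$, while $\PSL_2(9)\cong\Alt(6)$ and $\G_2(2)'\cong\PSU_3(3)$ have been excluded. So $\ov K$ is now one of the groups covered by Lemma~\ref{KLie}.

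\begin{lemma}\label{central}
We have $\ov Y\le Z(U)$, $q\ge4$, $\ov{Z(S_K)}=Z(U)$ and $S_K\le T$.
\end{lemma}

\begin{proof}
Put $T_0=\ov{N_T(K)}$ and $Y_0=\ov Y\cap\ov K$. By Lemma~\ref{comp}(ii), $\langle Y_0^P\rangle$ is an elementary abelian $T_0$-invariant normal subgroup of $P$ for every proper $T_0$-invariant parabolic subgroup $P$. We first show that $Y_0\le Z(U)$, following the cases of Lemma~\ref{KLie}.

In case (iii) this is immediate. In cases (i) and (ii), if $T_0$ normalizes $P_1$ and $P_2$, then $Y_0\le E_1\cap E_2=Z(U)$. So suppose that $T_0$ interchanges $P_1$ and $P_2$. In case (i), $\langle Y_0^{P_1\cap P_2}\rangle$ lies in one of $E_1$, $E_2$, and hence in both. In case (ii), $\ov K\cong\F_4(q)$, and $Y_0\cap R_i=1$ because $T_0$ centralizes $Y_0$. Then $[Y_0\cap U_i,U_i]=1$, so $[Y_0,U_i]\le Y_0\cap U_i\le E_i$. This gives $Y_0\le U_i$, and then $Y_0\le E_i$, for $i=1,2$.

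Now $[\ov Y,U]\le Y_0\le Z(U)$, and $[\ov Y,B]\le U$ by Lemma~\ref{comp}(ii). So $\ov Y=Y_0$ by Lemma~\ref{KLie}(iv).

Suppose that $q=2$. By Lemma~\ref{size}(i), we are in case (ii), $\ov Y=R_1R_2$, and $R_1=\langle\ov u\rangle$ for a singular $u\in Y$. With $J=O^2(C_K(u))$ we have $\langle\ov Y^{\ov J}\rangle=E_1>\ov Y$, and $E_1/R_1$ is irreducible. This contradicts Lemma~\ref{one}. Thus $q\ge4$.

The involution $z$ acts on $K$ as an element of $Z(S_K)\setminus Z(K)$, so $\ov{Z(S_K)}$ is a non-trivial $B$-invariant subgroup of $Z(U)$. By Lemma~\ref{KLie}(v), either $B$ is irreducible on $Z(U)$ or $Z(K)=1$. In both cases $\ov{Z(S_K)}=Z(U)$. Hence every element of $Y$ acts on $K$ as an element of $Z(S_K)$, and $S_K\le C_S(Y)=T$.
\end{proof}

\begin{lemma}\label{push}
The group $B_K=N_K(S_K)$ normalizes $Y$. Moreover, $\ov K$ has rank one or is $\PSL_3(q)$ or $\Sp_4(q)$.
\end{lemma}

\begin{proof}
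Assume first that $\ov K\not\cong\PSL_2(4)$. Let $P\le K$ be the preimage of a proper $N_T(K)$-invariant parabolic subgroup, and suppose that $P\not\le N_G(Y)$. The group $H=\langle P^T\rangle T$ has characteristic $2$, and $T\in\Syl_2(H)$ as $S_K\le T$. By Theorem~\ref{cgt} and Lemma~\ref{basic}(ii), $H$ has a block $J\not\le N_G(Y)$.

This block lies in the central product $\langle P^T\rangle$ and has just one non-central chief factor on $O_2(H)$. So it centralizes $O_2(P^t)$ for all but one of the factors $P^t$. As the factors have characteristic $2$ and $J=O^2(J)$, it lies in the remaining factor, which we may take to be $P$. Then $\ov J$ is a block of $\ov P$ which does not centralize $\ov Y\le Z(U)$. By Lemma~\ref{Kblock}, $P\ne B_K$ and $\ov K$ is $\PSL_3(q)$ or $\Sp_4(q)$.

In particular $B_K\le N_G(Y)$. If $\ov K$ is any other group of rank at least two, then it is generated by its proper $N_T(K)$-invariant parabolic subgroups. Then $K$ normalizes $Y$ and so centralizes it, a contradiction.

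Now let $\ov K\cong\PSL_2(4)$. By Lemmas~\ref{central} and \ref{size}(i), $S_K$ is abelian and $\ov Y=U$. So $Z(K)=1$ and $N_T(K)=S_K\times C_T(K)$. Let $D\le T$ be elementary abelian of maximal order, and put $k=|D:N_D(K)|$. The elementary abelian group $\langle S_K^D\rangle$ has order $4^k$, centralizes $N_D(K)$, and meets $D$ in at most four elements. Maximality gives $4^{k-1}\le k$, so $k=1$. Thus $T$ and $N_T(K)$ have the same Thompson subgroup. It is normalized by $B_K$, and Lemma~\ref{basic}(ii) applies.
\end{proof}

Let $V$ be as in Lemma~\ref{basic}(v), and put $N=N_G(T)$.

\begin{proposition}\label{ranktwo}
The group $\ov K$ is $\PSL_3(q)$ or $\Sp_4(q)$ with $q\ge4$. Furthermore, $T$ normalizes $K$, $\ov T=U$ and $\ov Y=Z(U)$. For each $n\in N$, the group $\ov{V^n}$ lies in exactly one of $E_1$ and $E_2$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{push} and \ref{KLie}(v), $\ov Y$ contains a central root subgroup, and $[Y,B_K]\le Y\cap K$ is not central in $K$. So $T$ normalizes $K$. If $\ov K\cong\Sp_4(q)$, then $Z(K)=1$ and $\ov T=U$ by Lemma~\ref{Krank2}(iv), whence $Z(S_K)\le\Omega_1(Z(T))=Y$. Thus $\ov Y=Z(U)$ in every case. If $\ov K\cong\PSL_2(q)$, this gives $\ov T=U$ by Lemma~\ref{KLie}(iv).

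Let $n\in N$. The group $[V,T]$ contains an involution of $Z(S)$, which lies in $Y$. As $N\le C_G(Y)M$, it follows that $[V^n,T]$ contains a singular involution. So $\ov{V^n}\not\le\ov Y=Z(U)$. If $\ov{V^n}\cap U\le Z(U)$, then $\ov{V^n}$ centralizes $U/Z(U)$. It then lies in $U$, by Lemma~\ref{KLie}(iv) or because $\ov T=U$, and this is a contradiction.

Hence $\ov{V^n}\cap U\not\le Z(U)$. This excludes rank one, where $\Omega_1(U)=Z(U)$. By Lemma~\ref{Krank2}(i), $\ov{V^n}\cap U$ lies in exactly one $E_i$. So $\ov T$ normalizes $E_i$, and $\ov T=U$ by Lemma~\ref{Krank2}(iv).
\end{proof}

\section{The groups $\PSL_3(q)$ and $\Sp_4(q)$ as components}

We continue with the conclusions of Proposition~\ref{ranktwo}. Put $D=C_T(K)$ and $Z=Z(T)$. Then $T=S_KD$ and $Z(S_K)\le Z$. Moreover $C_T(D)=S_KZ$, and $DZ$ is the preimage of $Z(U)$ in $T$.

Let $F_i$ be the preimage of $E_i$ in $K$. The image of $Z(F_i)$ contains $Z(U)$ and is normal in $P_i$, so $F_i$ is abelian by Lemma~\ref{Krank2}(ii). Set $N_0=N_N(S_KZ)$.

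\begin{lemma}\label{factor}
We have $N=N_0S$.
\end{lemma}

\begin{proof}
Let $n\in N$ and $f\in(F_1\cup F_2)^n\setminus Z$. For $e\in F_i\setminus Z$ we have $C_T(e)=F_iD$, and so $|T:C_T(f)|=q$. If $f\notin DZ$, then $|U:C_U(\ov f)|\ge q$. In that case $C_T(f)$ is the full preimage of $C_U(\ov f)$ and contains $D$, so $f\in S_KZ$.

Thus each such $f$ lies in one of the commuting subgroups $S_KZ$ and $DZ$. No element of $F_1^n\setminus Z$ commutes with an element of $F_2^n\setminus Z$, so they all lie in the same one. They generate $S_K^n$. Therefore $n\in N_0$ or $S_K^n\le DZ$.

If some coset $nS$ misses $N_0$, then $\langle S_K^{ns}\mid s\in S\rangle\le DZ$. The derived subgroup of this group is a non-trivial normal subgroup of $S$ contained in $D$. It contains a singular involution, contrary to Lemma~\ref{comp}(i).
\end{proof}

\begin{lemma}\label{parity}
For some $i\in\{1,2\}$ we have $\langle V^N\rangle\le F_iD$.
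\end{lemma}

\begin{proof}
If $n\in N$ and $\ov{V^n}\le E_j$, then $V^n\le F_jD$, and $C_{S_KZ}(V^n)=F_jZ$ by Lemma~\ref{Krank2}(iii). Choose $i$ with $\ov V\le E_i$. Then the $N_0$-orbit of $F_iZ=C_{S_KZ}(V)$ is contained in $\{F_1Z,F_2Z\}$. Its length is odd, because $S\cap N_0$ normalizes $V$ and $|N_0:S\cap N_0|=|N:S|$ by Lemma~\ref{factor}. So $N_0$ normalizes $F_iZ$, and $V^n\le F_iD$ for all $n\in N_0$. The lemma follows since $N=SN_0$ and $V\trianglelefteq S$.
\end{proof}

\section{Proof of the Theorem}

If the Theorem is false, then Hypothesis~\ref{hyp} holds, and we have a component $K$ as in Proposition~\ref{ranktwo}. Put $W=\langle V^N\rangle Z$. By Lemma~\ref{parity}, $W\le F_iD$ for some $i$, and $\ov W\not\le Z(U)$.

The group $B_K$ normalizes $T=S_KD$, and hence $W$. By Lemma~\ref{Krank2}(ii), the image of $[W,B_K]\le W\cap K$ covers $E_i/Z(U)$. As $Z(S_K)\le W$, we obtain $F_i\le W$. Therefore $[W,N_K(F_i)]\le F_i\le W$. Since $W\le T$ is normal in $M$, Lemma~\ref{basic}(ii) shows that $N_K(F_i)$ normalizes $Y$. So $P_i$ normalizes $\ov Y=Z(U)$, contrary to Lemma~\ref{Krank2}(ii). This proves the Theorem. \qed

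\end{document}
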